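\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Large deviations for rapidly switching Markov-modulated diffusions: a proof by time change}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a short proof of the theorem of Huang, Mandjes and Spreij on the joint sample-path large deviations of a small-noise diffusion and the occupation measure of the rapidly switching Markov chain that modulates it. The theorem is obtained at full strength: the coefficients may be unbounded and the diffusion coefficient may vanish. We first treat the chain alone, and then write the noise term as a time change of a Brownian motion that is independent of the chain. The upper and the lower bound both follow from Schilder's theorem and elementary properties of one deterministic equation.
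\end{abstract}

\section{Introduction}

Fix $T>0$ and a transition intensity matrix $Q$ on $\mathbb{S}=\{1,\dots,d\}$. For $\epsilon>0$, let $X^\epsilon$ be a right-continuous Markov chain with intensity matrix $Q/\epsilon$ and a given initial state, and let $B$ be an independent standard Brownian motion. The real-valued process $M^\epsilon$ is the strong solution of
\begin{equation}\label{sde}
M^\epsilon_t=\int_0^t b(X^\epsilon_s,M^\epsilon_s)\dd s+\sqrt\epsilon\int_0^t\sigma(X^\epsilon_s,M^\epsilon_s)\dd B_s .
\end{equation}
As $\epsilon\to0$ the noise fades and the switching accelerates. The chain is recorded through its occupation measure
\[
\nu^\epsilon(t,i)=\int_0^t\one_{\{X^\epsilon_s=i\}}\dd s .
\]

The paths of $M^\epsilon$ lie in the space $\CC_T$ of continuous real functions on $[0,T]$ that vanish at $0$. Those of $\nu^\epsilon$ lie in the space $\MM_T$ of functions $\nu(t,i)=\int_0^tK_\nu(s,i)\dd s$, where the kernel $K_\nu(s)=(K_\nu(s,i))_{i\in\mathbb S}$ is a probability vector depending measurably on $s\in[0,T]$. Both spaces carry the uniform metric. Huang, Mandjes and Spreij \cite[Theorem 3.1]{HMS} showed that $(M^\epsilon,\nu^\epsilon)$ obeys a large deviations principle (LDP) on $\CC_T\times\MM_T$, whose rate function is the sum of a Freidlin--Wentzell term and a Donsker--Varadhan term. Our purpose is to give a simpler proof of their theorem.

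The proof in \cite{HMS} follows Liptser \cite{Liptser}. It obtains exponential tightness from moment estimates, and a local upper bound from stochastic exponentials. Its local lower bound needs optimizers that are smooth in time, a Girsanov transformation, an averaging theorem for the transformed diffusion, and a second Brownian motion to deal with zeros of $\sigma$.

We replace these steps by one observation. The stochastic integral in (\ref{sde}) is a Brownian motion $W^\epsilon$ run with the clock $\int_0^t\sigma^2(X^\epsilon_s,M^\epsilon_s)\dd s$. The clock depends on the chain, but $W^\epsilon$ is \emph{independent} of it. Hence $\varphi=M^\epsilon$ solves
\begin{equation}\label{introeq}
\varphi_t=\sum_i\int_0^t b(i,\varphi_s)\,\nu(\mathrm{d}s,i)+w\Big(\sum_i\int_0^t\sigma^2(i,\varphi_s)\,\nu(\mathrm{d}s,i)\Big)
\end{equation}
with the independent inputs $\nu=\nu^\epsilon$ and $w=\sqrt\epsilon\,W^\epsilon$. The contraction principle does not apply, because (\ref{introeq}) can have several solutions. For the upper bound, however, it suffices that solutions are stable under subsequential limits. For the lower bound it suffices to use Lipschitz inputs $w$, for which uniqueness is immediate. The reduction to Lipschitz inputs comes from the inequality $|h|y-ny^2\leqslant h^2/(4n)$, and it works whether or not $\sigma$ has zeros. The LDP for $\nu^\epsilon$ alone is proved directly, with piecewise constant changes of the jump rates. The only large deviations results quoted in the proof are Schilder's theorem and the LDP for independent pairs.

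Several other works treat this model. He, Yin and Zhang \cite{HYZ} obtained an LDP for $\nu^\epsilon$, and He and Yin \cite{HY} one for $M^\epsilon$. Budhiraja, Dupuis and Ganguly \cite{BDG} allow a multidimensional, possibly degenerate diffusion that feeds back into the jump rates, and they note that their result extends to the joint LDP. They use variational representations for Brownian and Poisson noise, with a weak convergence analysis of the controlled processes. Kraaij and Schlottke \cite{KrS} treat the slow component of general slow--fast systems by means of a comparison principle for Hamilton--Jacobi--Bellman equations. These methods cover more models than ours, which relies on $M^\epsilon$ being scalar and on the independence of $X^\epsilon$ and $B$. For the theorem of \cite{HMS} we need none of that machinery.

The ingredients of our argument have precedents. Writing a scalar diffusion as its drift plus a time-changed Brownian motion goes back to Doeblin; see \cite{BY}. Spiliopoulos \cite{Spi} and Kulik and Sobolieva \cite{KuS} used time changes to prove LDPs for one-dimensional processes without modulation. Contraction principles for discontinuous maps appear in \cite{KuS} and in Garcia \cite{Garcia}. Perturbing a control until it determines the path uniquely is also the strategy for the lower bound in \cite{BDG}. Our treatment of the chain is the classical tilting argument behind the theorem of Donsker and Varadhan \cite{DV}, applied on successive time intervals in the manner of \cite[Chapter 7]{FW}. The invariance property (\ref{balance}) that it uses is also in the appendix of \cite{HMS}. What we contribute is the decoupling of chain and noise by (\ref{introeq}), and the analysis of that equation in Section \ref{sec:aux}.

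Section \ref{sec:prel} lists the assumptions and the quoted results. Section \ref{sec:main} states the theorem and reduces it to bounded coefficients. Section \ref{sec:chain} deals with the chain and Section \ref{sec:aux} with equation (\ref{introeq}). Section \ref{sec:bounds} combines the two.

\section{Preliminaries}\label{sec:prel}

As in \cite{HMS}, compactness of the level sets is part of the definition of an LDP.

\begin{definition}
Random elements $Y^\epsilon$ of a Polish space obey the LDP with rate function $I$, with values in $[0,\infty]$, if $\{I\leqslant c\}$ is compact for each $c<\infty$ and
\[
\limsup_{\epsilon\to0}\epsilon\log\pp(Y^\epsilon\in F)\leqslant-\inf_FI,\qquad
\liminf_{\epsilon\to0}\epsilon\log\pp(Y^\epsilon\in O)\geqslant-\inf_OI
\]
for all closed sets $F$ and all open sets $O$.
\end{definition}

The upper bound for the whole space shows that $I$ is not identically infinite. We write $\HH_T$ for the set of absolutely continuous $\varphi\in\CC_T$ with $\varphi'\in L^2[0,T]$. We use the following four standard theorems.

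\begin{theorem}[{Schilder; \cite[Theorem 5.2.3]{DZ}}]\label{schilder}
If $W$ is a standard Brownian motion and $S>0$, then $\sqrt\epsilon\,W$ obeys the LDP in $\CC_S$ with rate function $J(w)=\frac12\int_0^Sw'(r)^2\dd r$ for $w\in\HH_S$, and $J(w)=\infty$ otherwise.
\end{theorem}

\begin{theorem}[{\cite[Section 2]{LS}; see also \cite[Exercise 4.2.7]{DZ}}]\label{product}
Let $Y_1^\epsilon$ and $Y_2^\epsilon$ be independent for each $\epsilon$, and obey LDPs in Polish spaces with rate functions $I_1$ and $I_2$. Then $(Y_1^\epsilon,Y_2^\epsilon)$ obeys the LDP with rate function $I_1(y_1)+I_2(y_2)$.
\end{theorem}

\begin{theorem}[{Dambis, Dubins--Schwarz; \cite[Theorem V.1.6]{RY}}]\label{dds}
Let $N$ be a continuous local martingale for a right-continuous complete filtration $(\mathscr G_t)$, with $N_0=0$ and $\langle N\rangle_\infty=\infty$. Put $\tau_r=\inf\{t:\langle N\rangle_t>r\}$. Then $W_r=N_{\tau_r}$ is a standard $(\mathscr G_{\tau_r})$-Brownian motion, and $N_t=W_{\langle N\rangle_t}$. In particular, $W$ is independent of $\mathscr G_0\subset\mathscr G_{\tau_0}$.
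\end{theorem}

\begin{theorem}[{Ergodic theorem; \cite[Theorem 3.8.1]{Norris}}]\label{ergodic}
For an irreducible continuous-time Markov chain on $\mathbb S$ with invariant distribution $p$ and any initial law, the fraction of $[0,t]$ spent in state $i$ tends to $p(i)$ almost surely as $t\to\infty$.
\end{theorem}

The standing assumptions are these.
\begin{itemize}
\item[(A.1)] \emph{Lipschitz continuity}: $b(i,\cdot)$ and $\sigma(i,\cdot)$ are $\kappa$-Lipschitz for every $i$.
\item[(A.2)] \emph{Linear growth}: $|b(i,x)|$ and $|\sigma(i,x)|$ are at most $\kappa(1+|x|)$.
\item[(A.3)] \emph{Independence}: $X^\epsilon$ and $B$ are independent.
\item[(A.4)] \emph{Irreducibility}: $Q$ is irreducible.
\end{itemize}
Here (A.2) follows from (A.1) after enlarging $\kappa$. In \cite{HMS} it is also assumed that $Q_{ij}>0$ for all $i\neq j$ and that $\sigma\not\equiv0$. We need neither.

Finally, $\MM_T$ consists exactly of the functions $\nu$ whose components are nonnegative, nondecreasing and satisfy $\sum_i\nu(t,i)=t$. It is a closed set of $1$-Lipschitz functions, and so it is compact.

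\section{Main results}\label{sec:main}

Let $U=(0,\infty)^d$. For $u\in U$ and a probability vector $p$ on $\mathbb S$, put
\[
H(u,p)=-\sum_ip(i)\frac{(Qu)(i)}{u(i)}=\sum_{i\neq j}p(i)Q_{ij}\Big(1-\frac{u(j)}{u(i)}\Big),\qquad
\ell(p)=\sup_{u\in U}H(u,p).
\]
The cost of $\nu\in\MM_T$ is
\[
\tilde I_T(\nu)=\int_0^T\ell(K_\nu(t))\dd t .
\]
The averaged coefficients are
\[
\hat b_\nu(t,x)=\sum_ib(i,x)K_\nu(t,i),\qquad
\hat\sigma_\nu(t,x)=\Big(\sum_i\sigma^2(i,x)K_\nu(t,i)\Big)^{1/2}.
\]
Both are $\kappa$-Lipschitz in $x$ (the second by Minkowski's inequality), and both are bounded in absolute value by $\kappa(1+|x|)$. With the conventions $0/0=0$ and $y/0=\infty$ for $y>0$, set
\[
I_T(\varphi,\nu)=\frac12\int_0^T\frac{[\varphi'_t-\hat b_\nu(t,\varphi_t)]^2}{\hat\sigma^2_\nu(t,\varphi_t)}\dd t\quad\text{for }\varphi\in\HH_T,
\]
and $I_T(\varphi,\nu)=\infty$ for all other $\varphi\in\CC_T$. If $I_T(\varphi,\nu)<\infty$, the numerator vanishes almost everywhere on the set where the denominator does. There is then a Borel function $h$ such that
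\begin{equation}\label{control}
\varphi'_t=\hat b_\nu(t,\varphi_t)+h_t\,\hat\sigma_\nu(t,\varphi_t)\quad\text{a.e.},\qquad
\frac12\int_0^Th_t^2\dd t=I_T(\varphi,\nu).
\end{equation}

\begin{theorem}[Huang, Mandjes and Spreij \cite{HMS}]\label{main}
Under {\rm(A.1)--(A.4)}, for every $T>0$ the pair $(M^\epsilon,\nu^\epsilon)$ obeys the LDP in $\CC_T\times\MM_T$ with rate function
\[
L_T(\varphi,\nu)=I_T(\varphi,\nu)+\tilde I_T(\nu).
\]
\end{theorem}

\begin{proof}
For bounded $b$ and $\sigma$ this is Proposition \ref{bounded} below. The general case follows by the usual truncation. Fix $c>0$, and let
\[
R=\exp\big(\kappa(T+\sqrt{2cT})\big),\qquad V=\Big\{(\varphi,\nu):\sup_{t\leqslant T}|\varphi_t|<R\Big\}.
\]
Replace the argument $x$ of $b$ and $\sigma$ by $\max(-R,\min(x,R))$. The new coefficients are bounded and satisfy (A.1) and (A.2) with the same $\kappa$. Denote the corresponding solution and rate function by $M^{\epsilon,R}$ and $L_T^R$.

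On the open set $V$ we have $L_T^R=L_T$. If either $L_T(\varphi,\nu)\leqslant c$ or $L^R_T(\varphi,\nu)\leqslant c$, then (\ref{control}) gives $|\varphi'|\leqslant\kappa(1+|h|)(1+|\varphi|)$ with $\int_0^T|h_t|\dd t\leqslant\sqrt{2cT}$. Gronwall's inequality then yields $1+|\varphi_t|\leqslant R$ for all $t$. Therefore
\begin{equation}\label{levels}
\{L_T\leqslant c\}=\{L_T^R\leqslant c\}\subset V,
\end{equation}
and this set is compact by Proposition \ref{bounded}.

By pathwise uniqueness, $M^\epsilon$ and $M^{\epsilon,R}$ agree until they first reach $\pm R$. So for every Borel set $E$,
\[
\pp\big((M^{\epsilon,R},\nu^\epsilon)\in E\cap V\big)\leqslant\pp\big((M^\epsilon,\nu^\epsilon)\in E\big)\leqslant\pp\big((M^{\epsilon,R},\nu^\epsilon)\in E\cup V^{\rm c}\big).
\]
Apply Proposition \ref{bounded} and (\ref{levels}) to the outer terms. For closed $E$, the right-hand side gives the upper bound $-\min(c,\inf_EL_T)$. For open $E$, the left-hand side gives the lower bound $-L_T(\varphi,\nu)$ for every $(\varphi,\nu)\in E$ with $L_T(\varphi,\nu)\leqslant c$. As $c$ is arbitrary, the theorem follows.
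\end{proof}

The contraction principle \cite[Theorem 4.2.1]{DZ}, applied to the first projection, gives the LDP for the diffusion alone.

\begin{corollary}
$M^\epsilon$ obeys the LDP in $\CC_T$ with rate function $\varphi\mapsto\inf_{\nu\in\MM_T}L_T(\varphi,\nu)$.
\end{corollary}

\section{LDP for the occupation measure}\label{sec:chain}

The function $\ell$ is a supremum of linear functions of $p$, so it is convex and lower semicontinuous. Also $0\leqslant\ell\leqslant q:=\max_i|Q_{ii}|$. For a step function $u:[0,T]\to U$, let
\[
\Lambda_u(\nu)=\int_0^TH(u_t,K_\nu(t))\dd t .
\]
This is a finite linear combination of increments of $\nu$, and hence continuous on $\MM_T$.

\begin{proposition}\label{chain}
$\nu^\epsilon$ obeys the LDP in $\MM_T$ with rate function $\tilde I_T$.
\end{proposition}

\begin{proof}
\emph{The rate function.} Given $\nu$, split $[0,T]$ into $n$ equal intervals, and define $\nu^n$ by averaging $K_\nu$ over each of them. Then $\nu^n\to\nu$, and $K_{\nu^n}\to K_\nu$ a.e.\ by Lebesgue's differentiation theorem. Since $H$ is linear in $p$, the supremum of $\Lambda_u(\nu)$ over the $u$ that are constant on these intervals is $\tilde I_T(\nu^n)$. Using Fatou's lemma in the last step, we get
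\[
\tilde I_T(\nu^n)\leqslant\sup_u\Lambda_u(\nu)\leqslant\tilde I_T(\nu)\leqslant\liminf_{k\to\infty}\tilde I_T(\nu^k)\qquad\text{for all }n.
\]
Hence $\tilde I_T=\sup_u\Lambda_u$. In particular the level sets of $\tilde I_T$ are closed in $\MM_T$, and thus compact.

\smallskip
\emph{Change of measure.} For a step function $u$, let $\pp_u$ be the law under which $X^\epsilon$ has the same initial state but jumps from $i$ to $j$ at time $t\leqslant T$ with rate $\epsilon^{-1}Q_{ij}u_t(j)/u_t(i)$. The density of a trajectory is the product of the rates of its jumps, times the exponential of minus the integrated total jump rate. The likelihood ratio of the trajectory on $[0,T]$ is therefore
\[
\frac{\mathrm d\pp_u}{\mathrm d\pp}=e^{\Lambda_u(\nu^\epsilon)/\epsilon}\prod_{0<t\leqslant T}\frac{u_t(X^\epsilon_t)}{u_t(X^\epsilon_{t-})}.
\]
The product telescopes on each interval on which $u$ is constant. So there is a constant $C_u$, not depending on $\epsilon$, with
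\begin{equation}\label{ratio}
C_u^{-1}e^{\Lambda_u(\nu^\epsilon)/\epsilon}\leqslant\frac{\mathrm d\pp_u}{\mathrm d\pp}\leqslant C_u\,e^{\Lambda_u(\nu^\epsilon)/\epsilon}.
\end{equation}

\smallskip
\emph{Upper bound.} Let $F$ be closed, hence compact, and let $c<\inf_F\tilde I_T$. The open sets $\{\Lambda_u>c\}$ cover $F$, so finitely many of them do. By (\ref{ratio}), $\pp(\Lambda_u(\nu^\epsilon)>c)\leqslant C_ue^{-c/\epsilon}$. Thus $\limsup_{\epsilon\to0}\epsilon\log\pp(\nu^\epsilon\in F)\leqslant-c$.

\smallskip
\emph{Lower bound.} First let $p$ be a strictly positive probability vector. On the nonempty set $\{u\in U:u(1)=1,\ H(u,p)\geqslant0\}$, the ratio $u(j)/u(i)$ is bounded whenever $Q_{ij}>0$, and hence for all $i,j$ by (A.4). This set is therefore compact. Since $H(\cdot,p)$ is invariant under scaling, it attains its maximum over $U$. At a maximizer $u$, the equations $\partial H/\partial u(k)=0$ read
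\begin{equation}\label{balance}
\sum_{i\neq k}p(i)\,Q_{ik}\frac{u(k)}{u(i)}=p(k)\sum_{j\neq k}Q_{kj}\frac{u(j)}{u(k)},\qquad k\in\mathbb S.
\end{equation}
They say that $p$ is invariant for the irreducible chain with rates $Q_{ij}u(j)/u(i)$.

Now let $O$ be open, $\nu\in O$ and $\eta>0$. Define $\mu$ by $K_\mu(t,i)=(1-\theta)K_{\nu^n}(t,i)+\theta/d$. For large $n$ and small $\theta>0$ we have $\mu\in O$ and, by convexity,
\[
\tilde I_T(\mu)\leqslant\tilde I_T(\nu^n)+\theta qT<\tilde I_T(\nu)+\eta .
\]
On each of the $n$ intervals, $K_\mu$ equals a strictly positive vector $p$. Let the step function $u$ equal a corresponding solution of (\ref{balance}) there. Apply Theorem \ref{ergodic} on each interval, conditionally on the state at its left endpoint. This gives $\nu^\epsilon(t,i)\to\mu(t,i)$ in $\pp_u$-probability for all $t$ and $i$. The convergence also holds in the uniform metric, because all these functions are $1$-Lipschitz.

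The set $O'=O\cap\{\Lambda_u<\tilde I_T(\nu)+\eta\}$ is open and contains $\mu$, so $\pp_u(\nu^\epsilon\in O')\to1$. By (\ref{ratio}),
\[
\pp(\nu^\epsilon\in O)\geqslant C_u^{-1}e^{-(\tilde I_T(\nu)+\eta)/\epsilon}\,\pp_u(\nu^\epsilon\in O').
\]
Since $\nu\in O$ and $\eta>0$ are arbitrary, the lower bound follows.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

This section is deterministic. We assume that $|b|\leqslant m$ and $|\sigma|\leqslant m$ for some $m>0$, and put $S=m^2T$. Then $\sigma^2$ and $\hat\sigma_\nu^2$ are $2m\kappa$-Lipschitz in $x$. We call $\varphi\in\CC_T$ a \emph{solution for} $(\nu,w)\in\MM_T\times\CC_S$ if it satisfies (\ref{introeq}), that is,
\begin{equation}\label{tc}
\varphi_t=\int_0^t\hat b_\nu(s,\varphi_s)\dd s+w\Big(\int_0^t\hat\sigma^2_\nu(s,\varphi_s)\dd s\Big),\qquad t\in[0,T].
\end{equation}
Solutions need not be unique. For instance, if $d=T=1$, $b=0$, $\sigma(x)=\min(|x|,1)$ and $w(r)=r^{1/4}$, then both $0$ and $\sqrt{t/2}$ are solutions. The following lemma takes the place of continuity of a solution map.

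\begin{lemma}\label{stable}
{\rm(i)} Let $(\nu^n,w^n)\to(\nu,w)$, and let $\varphi^n$ be a solution for $(\nu^n,w^n)$. Then a subsequence of $(\varphi^n)$ converges to a solution for $(\nu,w)$.

{\rm(ii)} If $w$ is Lipschitz, there is at most one solution for $(\nu,w)$.
\end{lemma}

\begin{proof}
(i) The two integrals in (\ref{tc}) are Lipschitz in $t$ with constants $m$ and $m^2$, and the $w^n$ are equicontinuous. So the $\varphi^n$ are equicontinuous, and by the Arzel\`a--Ascoli theorem we may assume that $\varphi^n\to\varphi$. Fix $t$. The convergence $\nu^n\to\nu$ gives
\[
\int_0^tf(s)K_{\nu^n}(s,i)\dd s\to\int_0^tf(s)K_\nu(s,i)\dd s
\]
for step functions $f$, and by uniform approximation for continuous $f$. Take $f=b(i,\varphi)$ and $f=\sigma^2(i,\varphi)$, which are the uniform limits of $b(i,\varphi^n)$ and $\sigma^2(i,\varphi^n)$. It follows that both integrals in (\ref{tc}) for $(\varphi^n,\nu^n)$ converge to those for $(\varphi,\nu)$. Since $w^n\to w$ uniformly, $\varphi$ satisfies (\ref{tc}).

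(ii) If $w$ is $n$-Lipschitz and $\varphi,\psi$ are solutions, then
$|\varphi_t-\psi_t|\leqslant\kappa(1+2mn)\int_0^t|\varphi_s-\psi_s|\dd s$. Gronwall's inequality gives $\varphi=\psi$.
\end{proof}

Next we identify $I_T(\varphi,\nu)$ as the least Schilder cost $J(w)$ of an input for which $\varphi$ is a solution.

\begin{lemma}\label{cost}
{\rm(i)} If $\varphi$ is a solution for $(\nu,w)$, then $I_T(\varphi,\nu)\leqslant J(w)$.

{\rm(ii)} If $I_T(\varphi,\nu)<\infty$, then there is a $w$ with $J(w)=I_T(\varphi,\nu)$ such that $\varphi$ is a solution for $(\nu,w)$. This $w$ can be taken Lipschitz if, for some $n$,
\begin{equation}\label{tame}
|\varphi_t'-\hat b_\nu(t,\varphi_t)|\leqslant n\,\hat\sigma_\nu^2(t,\varphi_t)\quad\text{a.e.}
\end{equation}
\end{lemma}

\begin{proof}
Write $a_t=\hat\sigma_\nu^2(t,\varphi_t)$ and $A_t=\int_0^ta_s\dd s$. As $A$ is absolutely continuous and nondecreasing, the substitution rule
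\begin{equation}\label{subst}
\int_0^{A_t}g(r)\dd r=\int_0^tg(A_s)\,a_s\dd s
\end{equation}
holds for every Borel function $g$ that is nonnegative or integrable.

(i) We may assume that $J(w)<\infty$. By (\ref{tc}) and (\ref{subst}), $\varphi$ is absolutely continuous and $\varphi'_t-\hat b_\nu(t,\varphi_t)=w'(A_t)a_t$ a.e. Moreover,
\[
\frac12\int_0^Tw'(A_t)^2a_t\dd t=\frac12\int_0^{A_T}w'(r)^2\dd r\leqslant J(w).
\]
Since $a$ and $\hat b_\nu$ are bounded, it follows that $\varphi\in\HH_T$, and the left-hand side is $I_T(\varphi,\nu)$.

(ii) By (\ref{control}) we can write $\varphi'_t-\hat b_\nu(t,\varphi_t)=\lambda_ta_t$ a.e., where $\lambda$ is Borel and $\frac12\int_0^T\lambda_t^2a_t\dd t=I_T(\varphi,\nu)$. Under (\ref{tame}) we can take $|\lambda|\leqslant n$. For $r\leqslant A_T$ let $\tau(r)=\min\{t:A_t=r\}$ and $g(r)=\lambda_{\tau(r)}$. For $r>A_T$ let $g(r)=0$.

If $\tau(A_t)<t$, then $A$ is constant on an interval to the left of $t$, so it cannot have a positive derivative at $t$. Hence $g(A_t)=\lambda_t$ for almost every $t$ with $a_t>0$. Now (\ref{subst}) shows that $\frac12\int_0^Sg(r)^2\dd r=I_T(\varphi,\nu)$, and that $w(r)=\int_0^rg(v)\dd v$ satisfies
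\[
w(A_t)=\int_0^t\lambda_sa_s\dd s=\varphi_t-\int_0^t\hat b_\nu(s,\varphi_s)\dd s .
\]
This is (\ref{tc}). If $|\lambda|\leqslant n$, then $w$ is $n$-Lipschitz.
\end{proof}

Finally, condition (\ref{tame}) can be met by a small change of the path, at no extra cost and with the same $\nu$.

\begin{lemma}\label{approx}
If $I_T(\varphi,\nu)<\infty$, there are $\varphi^n\to\varphi$ in $\CC_T$ such that $I_T(\varphi^n,\nu)\leqslant I_T(\varphi,\nu)$ and $\varphi^n$ satisfies {\rm(\ref{tame})}.
\end{lemma}

\begin{proof}
Take $h$ from (\ref{control}) and define
\[
f_n(t,x)=\operatorname{sign}(h_t)\,\min\big\{|h_t|\,\hat\sigma_\nu(t,x),\ n\,\hat\sigma^2_\nu(t,x)\big\}.
\]
This function is bounded, and it is Lipschitz in $x$ with the integrable constant $\kappa(|h_t|+2mn)$. Picard iteration therefore gives a solution $\varphi^n\in\HH_T$ of
\[
(\varphi^n)'_t=\hat b_\nu(t,\varphi^n_t)+f_n(t,\varphi^n_t),\qquad\varphi^n_0=0 .
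\]
The bound $|f_n|\leqslant n\hat\sigma_\nu^2$ gives (\ref{tame}), and the bound $|f_n|\leqslant|h|\hat\sigma_\nu$ gives $I_T(\varphi^n,\nu)\leqslant I_T(\varphi,\nu)$. Furthermore,
\[
|f_n-h\hat\sigma_\nu|=\big(|h|\hat\sigma_\nu-n\hat\sigma_\nu^2\big)^+\leqslant\frac{h^2}{4n}.
\]
Subtracting (\ref{control}) from the equation for $\varphi^n$, we obtain
\[
|\varphi^n_t-\varphi_t|\leqslant\frac{I_T(\varphi,\nu)}{2n}+\kappa\int_0^t(1+|h_s|)\,|\varphi^n_s-\varphi_s|\dd s .
\]
By Gronwall's inequality, $\varphi^n\to\varphi$ uniformly.
\end{proof}

\section{Upper and lower bounds for the joint LDP}\label{sec:bounds}

We keep the assumption $|b|,|\sigma|\leqslant m$ and the notation of Section \ref{sec:aux}. The next lemma links the process to equation (\ref{tc}).

\begin{lemma}\label{timechange}
For each $\epsilon$ there is a standard Brownian motion $W^\epsilon$ on $[0,S]$, independent of $X^\epsilon$, such that $M^\epsilon$ is almost surely a solution for $(\nu^\epsilon,\sqrt\epsilon\,W^\epsilon)$.
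\end{lemma}

\begin{proof}
Let $(\mathscr G_t)$ be the usual augmentation of the filtration generated by $(B_s)_{s\leqslant t}$ together with the \emph{entire} path of $X^\epsilon$. By (A.3), $B$ is a $(\mathscr G_t)$-Brownian motion. The strong solution $M^\epsilon$ is adapted to $(\mathscr G_t)$. The stochastic integral in (\ref{sde}) is unchanged in this filtration, since it is the limit in probability of its left-point Riemann sums. Thus
\[
N_t=\int_0^{t\wedge T}\sigma(X_s^\epsilon,M_s^\epsilon)\dd B_s+B_t-B_{t\wedge T}
\]
is a continuous $(\mathscr G_t)$-martingale with $\langle N\rangle_\infty=\infty$. By Theorem \ref{dds}, $N_t=W^\epsilon_{\langle N\rangle_t}$ for a Brownian motion $W^\epsilon$ that is independent of $\mathscr G_0$, and hence of $X^\epsilon$. Because $K_{\nu^\epsilon}(s,i)=\one_{\{X^\epsilon_s=i\}}$, we have for $t\leqslant T$
\[
b(X^\epsilon_t,M^\epsilon_t)=\hat b_{\nu^\epsilon}(t,M^\epsilon_t),\qquad
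\langle N\rangle_t=\int_0^t\hat\sigma^2_{\nu^\epsilon}(s,M_s^\epsilon)\dd s\leqslant S .
\]
So (\ref{sde}) is precisely (\ref{tc}).
\end{proof}

\begin{proposition}\label{bounded}
If $b$ and $\sigma$ are bounded, then $(M^\epsilon,\nu^\epsilon)$ obeys the LDP with rate function $L_T$.
\end{proposition}

\begin{proof}
Let $Y^\epsilon=(\nu^\epsilon,\sqrt\epsilon\,W^\epsilon)$. Its components are independent. By Proposition \ref{chain} and Theorems \ref{schilder} and \ref{product}, it obeys the LDP in $\MM_T\times\CC_S$ with rate function $\tilde I_T(\nu)+J(w)$.

\smallskip
\emph{Level sets.} Suppose that $L_T(\varphi^n,\nu^n)\leqslant c$ for all $n$, and choose $w^n$ by Lemma \ref{cost}(ii). The pairs $(\nu^n,w^n)$ lie in the compact set $\{\tilde I_T+J\leqslant c\}$, so a subsequence converges to a point $(\nu,w)$ of that set. By Lemma \ref{stable}(i), along a further subsequence $\varphi^n$ converges to a solution $\varphi$ for $(\nu,w)$. By Lemma \ref{cost}(i), $L_T(\varphi,\nu)\leqslant c$. Hence $\{L_T\leqslant c\}$ is compact.

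\smallskip
For a closed set $F\subset\CC_T\times\MM_T$, define
\[
F^\sharp=\big\{(\nu,w):\ \text{some solution $\varphi$ for $(\nu,w)$ has }(\varphi,\nu)\in F\big\}.
\]
This set is closed by Lemma \ref{stable}(i). By Lemma \ref{timechange}, almost surely
\begin{equation}\label{incl}
(M^\epsilon,\nu^\epsilon)\in F\quad\Longrightarrow\quad Y^\epsilon\in F^\sharp .
\end{equation}
Both bounds come from this implication.

\smallskip
\emph{Upper bound.} By (\ref{incl}), the upper bound for $Y^\epsilon$ and Lemma \ref{cost}(i),
\[
\limsup_{\epsilon\to0}\epsilon\log\pp\big((M^\epsilon,\nu^\epsilon)\in F\big)\leqslant-\inf_{(\nu,w)\in F^\sharp}\big[\tilde I_T(\nu)+J(w)\big]\leqslant-\inf_FL_T .
\]

\smallskip
\emph{Lower bound.} Let $O$ be open, let $F$ be its complement, and let $(\varphi,\nu)\in O$ have $L_T(\varphi,\nu)<\infty$. Take $\varphi^n$ from Lemma \ref{approx}, with $n$ so large that $(\varphi^n,\nu)\in O$. By Lemma \ref{cost}(ii), there is a Lipschitz $w$ with $J(w)\leqslant I_T(\varphi,\nu)$ such that $\varphi^n$ is a solution for $(\nu,w)$. By Lemma \ref{stable}(ii) it is the only solution, so $(\nu,w)$ lies in the open complement of $F^\sharp$. The contrapositive of (\ref{incl}) and the lower bound for $Y^\epsilon$ now give
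\begin{align*}
\liminf_{\epsilon\to0}\epsilon\log\pp\big((M^\epsilon,\nu^\epsilon)\in O\big)
&\geqslant\liminf_{\epsilon\to0}\epsilon\log\pp\big(Y^\epsilon\notin F^\sharp\big)\\
&\geqslant-\tilde I_T(\nu)-J(w)\ \geqslant\ -L_T(\varphi,\nu).\qedhere
\end{align*}
\end{proof}

This completes the proof of Theorem \ref{main}. The Markov property was used only in Proposition \ref{chain}. The same proof therefore applies to any c\`adl\`ag $\mathbb S$-valued processes $X^\epsilon$ that are independent of $B$ and whose occupation measures obey an LDP in $\MM_T$. One only has to replace $\tilde I_T$ by the rate function of that LDP.

\end{document}
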